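\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}

\title{A Complete Obstruction to Separating Coassociative 4-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galt attached a sign to each circle in which two spin coassociative $4$-folds meet transversely, as an obstruction to removing that circle. We determine the full obstruction, allowing the $G_2$-structure to vary as he does. We define integer invariants that need no spin structures and survive non-transverse deformations, and prove that in a simply-connected $G_2$-manifold they decide whether two coassociatives can be separated. For a single circle, Galt's sign and a homological condition are the only obstructions unless the circle is the last one. For compact coassociatives the results also hold among co-closed $G_2$-structures, and among closed ones on non-compact manifolds. Finally, we extend Gompf's parity formula from near-symplectic forms to arbitrary deformations of a compact spin coassociative.
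\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coassociative submanifolds were introduced by Harvey and Lawson \cite{HL} as one of the two calibrated geometries of a $7$-manifold with a $G_2$-structure. Two of them that meet transversely in a compact set meet in finitely many circles, and one can ask when these circles can be deformed away. The question has a four-dimensional precursor. A coassociative close to a given one is the graph of a self-dual $2$-form \cite{M}, and the circles are then the zeros of that form. The zero circles of a near-symplectic form are either even or odd, any two can be fused, and a formula of Gompf gives the number of even ones modulo two; see Perutz \cite{P}.

Galt \cite{Ga} carried this parity over to pairs of spin coassociatives. He defined a sign $\mu(\Gamma)$ for each intersection circle and showed that it is constant along deformations that stay transverse. His main theorem asserts that a circle which can be removed along discs has $\mu=-1$. To our knowledge this is the only earlier result on the problem. It leaves open what happens when transversality is lost, what happens without spin structures, and whether there are other obstructions. We address all three questions.

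\subsection{Main results}
Let $(Y,\varphi)$ be a $7$-manifold with a $G_2$-structure, and let $X_\pm\subset Y$ be connected, properly embedded coassociatives meeting transversely in a compact set $Z$. As in \cite{Ga}, there is no condition on the torsion unless one is stated, and $\varphi$ may vary during a deformation. We call a circle \emph{even} if $\mu=+1$ and \emph{odd} otherwise.

\begin{thm}\label{A}
There is a subset $\Lambda=\Lambda(X_+,X_-)\subset\Z^2$ with the following properties.
\begin{enumerate}
\item $\Lambda$ is unchanged by every coassociative deformation with transverse endpoints, whether or not it stays transverse.
\item If $X_\pm$ can be separated by a coassociative deformation, then $(0,0)\in\Lambda$. If $Y$ is simply-connected, the converse holds.
\item If $X_\pm$ are spin, the number of even circles modulo $2$ is unchanged by the deformations in (1), and both coordinates of every point of $\Lambda$ are congruent to it.
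\end{enumerate}
\end{thm}

The points of $\Lambda$ are pairs of Euler numbers attached to classes in $H_3(Y,X_+\cup X_-)$. Our second result gives the converse to Galt's obstruction. Call a circle \emph{null} if it bounds chains in $X_+$ and $X_-$ whose difference is null-homologous in $Y$.

\begin{thm}\label{B}
Suppose that $Y$ and $X_\pm$ are simply-connected and that $X_\pm$ are spin. Let $\Gamma$ be a component of $Z$.
\begin{enumerate}
\item If $\Gamma\ne Z$, then $\Gamma$ is locally removable if and only if it is null and $\mu(\Gamma)=-1$.
\item If $\Gamma=Z$, then $\Gamma$ is locally removable if and only if $(0,0)\in\Lambda$. This condition is strictly stronger: for all $k,l\in\Z$ there are two coassociative $4$-spheres, in a simply-connected manifold with a closed $G_2$-structure, that meet in one null circle with $\mu=-1$ and have $\Lambda=\{(2k,2l)\}$.
\end{enumerate}
\end{thm}

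Theorem \ref{general} is a version with no hypothesis on the topology of $X_\pm$. For us, removal means that the circle disappears. The definition in \cite{Ga} asks only that it shrink to a point, and we show in Section \ref{hopf} that an even circle can do this. So the stronger definition is needed for the obstruction in \cite{Ga} to be valid.

The sufficiency statements rest on an $h$-principle, which holds for every $Y$.

\begin{thm}\label{C}
Every generic smooth isotopy of the pair $X_\pm$ is a coassociative deformation for some path of $G_2$-structures $\varphi_t$ starting at $\varphi$. If $X_\pm$ are compact, then moreover:
\begin{enumerate}
\item if $\varphi$ is co-closed, the $\varphi_t$ can be taken co-closed with $[*\varphi_t]$ constant;
\item if $\varphi$ is closed and $Y$ is non-compact, the $\varphi_t$ can be taken closed with $[\varphi_t]$ constant.
\end{enumerate}
\end{thm}

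The criteria in Theorems \ref{A} and \ref{B} therefore remain valid within either class. We do not prove sufficiency among torsion-free structures, or among closed ones when $Y$ is compact.

The topological argument follows the method of Hatcher and Quinn \cite{HQ}, and the count of even circles is a spin bordism version of their invariant. Their disjunction theorem for submanifolds of dimensions $p\ge q$ in an $m$-manifold needs $m>p+q/2+1$, which just fails for $(m,p,q)=(7,4,4)$. The set $\Lambda$ accounts for the failure. It is akin to Haefliger's two linking coefficients of a link $S^3\sqcup S^3\subset S^6$ \cite{H}, to the invariant of Bo\'echat and Haefliger \cite{BH}, and to a secondary obstruction of Quinn \cite{Q}. Fusing circles by band moves is the device used in \cite{P}.

\section{The Invariants}

Section \ref{setup} fixes definitions. Sections \ref{parity} and \ref{integer} construct the invariants, and Section \ref{hopf} computes an example. We prove Theorem \ref{C} in Section \ref{flex} and the criteria for removal in Section \ref{remove}. Section \ref{gompf} returns to near-symplectic geometry.

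\subsection{$G_2$-manifolds and coassociative deformations}\label{setup}
On $\C^2\oplus\R^3$ with coordinates $(z,w,y)$, let $\omega_1$ be the K\"ahler form of $\C^2$ and let $\omega_2+i\omega_3=dz\wedge dw$. A $G_2$-structure is a $3$-form modelled at each point on
\[
\varphi_{\rm std}=\textstyle\sum_i dy_i\wedge\omega_i-dy_1\wedge dy_2\wedge dy_3 .
\]
This is an open condition. In other linear coordinates, $\varphi_{\rm std}=dx\wedge\omega+\operatorname{Im}\Omega$ on $\R\oplus\C^3$, with $\omega$ and $\Omega$ the K\"ahler and complex volume forms. An orientable $4$-fold $X$ is \emph{coassociative} if $\varphi|_X=0$. We orient it so that $n\mapsto\iota_n\varphi|_X$ identifies its normal bundle with $\Lambda^+X$ and $*\varphi$ restricts to its volume form \cite{M}. The group $G_2$ acts transitively on coassociative planes, with stabilizer $\SO(4)$ \cite{HL}.

All manifolds $Y,X_\pm$ are connected and without boundary. Write $K=X_+\cup X_-$, let $\nu_\pm$ be the normal bundle of $X_\pm$, and let $N_\pm=\nu_\mp|_Z$ be that of $Z$ in $X_\pm$. Orient $Z$ by $TX_+|_Z=TZ\oplus\nu_-$, and let $u$ be its positive unit tangent field. Exchanging $X_+$ and $X_-$ reverses this orientation.

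\begin{dfn}
An \emph{isotopy} of the pair is a smooth family of embeddings $X_\pm(t)$, $t\in I=[0,1]$, whose traces $\cX_\pm\subset Y\times I$ are closed subsets with compact intersection $W$. It is a \emph{coassociative deformation} if $X_\pm(t)$ are coassociative for a smooth path of $G_2$-structures $\varphi_t$ with $\varphi_0=\varphi$. It is \emph{generic} if it is stationary near $t=0$ and transverse at $t=1$, the traces are transverse, and $t:W\to I$ is a Morse function.
\end{dfn}

Write $Z_t$ and $K_t$ for the intersection and union at time $t$, and $\cK=\cX_+\cup\cX_-$. An isotopy with transverse endpoints becomes generic after a reparametrization and a small perturbation. Then $W$ is an oriented surface with $\partial W=Z_1-Z_0$. Transversality of $X_\pm(t)$ fails exactly at the critical points of $t|_W$, where the tangent spaces meet in a plane.

\begin{dfn}
A union $A$ of components of $Z$ is \emph{removable} if there is a coassociative deformation for which $W$ is a disjoint union of two compact sets. The first must contain $A$ and not reach $t=1$. The second must be a family of transverse intersection circles starting at $Z\setminus A$. A circle is \emph{locally removable} if, in addition, the first set is a family of transverse circles that sweep out an embedded disc in each of $X_\pm$ and shrink to a point. We say that $X_\pm$ can be \emph{separated} if $Z$ is removable.
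\end{dfn}

\subsection{Spin structures and parity}\label{parity}
Let $A$ be a union of $|A|$ components of $Z$, and let $f$ be a frame of $N_+|_A$. The form $\iota_u\varphi$ pairs $N_+$ with $N_-$ nondegenerately; let $g$ be the dual frame of $N_-$. If $X_\pm$ are spin, Galt's sign $\mu(\Gamma)$ is $+1$ exactly when $(u,f)$ and $(u,g)$ both lift, or both fail to lift, to loops in the spin frame bundles over $\Gamma$. We write $w_2(E;f)$ for the Stiefel--Whitney class of a bundle $E$ relative to a frame $f$.

\begin{dfn}
A \emph{spanning pair} for $A$ is a pair $a$ of classes $a_\pm\in H_2(X_\pm,A)$ with $\partial a_\pm=\pm[A]$. It is \emph{null} if the cycle $a_++a_-$ is null-homologous in $Y$. Its \emph{parity} is
\[
p(a)=|A|+w_2(TX_+;u,f)[a_+]+w_2(\nu_-;f)[a_-]\in\Z_2 .
\]
\end{dfn}

Twisting $f$ on one circle changes both of the last two terms, so $p(a)$ does not depend on $f$.

\begin{lem}\label{sym}
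The parity is unchanged by exchanging $X_+$ and $X_-$. If $X_\pm$ are spin, it is the number of even circles in $A$ modulo $2$.
\end{lem}
\begin{proof}
The isomorphism $\nu_-\cong\Lambda^+X_-$ takes $f$, up to sign, to the self-dual forms $\eta_j$ with $\eta_j(u,g_i)=\delta_{ij}$. Up to homotopy this is the frame of $\Lambda^+$ induced by $(u,g)$. The homomorphism $\SO(4)\to\SO(\Lambda^+)$ is an isomorphism on $\pi_1$, so $w_2(\nu_-;f)=w_2(TX_-;u,g)$. The resulting formula for $p(a)$ is symmetric. In the spin case each $w_2$ term counts the circles on which the corresponding frame fails to lift. A circle therefore contributes $1$ exactly when it is even.
\end{proof}

Consider a generic isotopy, and a union $W'$ of components of $W$ with $\partial W'=A_1-A_0$. If $a$ is a spanning pair for $A_0$, then $a_\pm\pm W'$ is homologous in $\cX_\pm$, relative to $A_1$, to a chain $a'_\pm$ in $X_\pm(1)$. We call $a'$ the \emph{transport} of $a$.

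\begin{lem}\label{transport}
Transport preserves parity and the property of being null. If $X_\pm$ are spin and the isotopy is a generic perturbation of a coassociative deformation, then $\partial W'$ contains an even number of even circles.
\end{lem}
\begin{proof}
The cycles $a_++a_-$ and $a'_++a'_-$ are homologous in $Y\times I$. We have $T\cX_+|_W=TW\oplus\nu_-$, and the class $w_2(TW')$ relative to the boundary tangent field evaluates to $\chi(W')\equiv|A_0|+|A_1|$. Hence
\begin{equation}\label{wtwo}
w_2(TX_+;u,f)[W']+w_2(\nu_-;f)[W']=|A_0|+|A_1| \pmod 2,
\end{equation}
which gives $p(a')=p(a)$. In the spin case, $\nu_-\cong\Lambda^+$ has a spin structure over $\cX_-$ for which $f$ lifts exactly when $(u,g)$ does. The left side of \eqref{wtwo} then counts the odd circles in $\partial W'$.
\end{proof}

\begin{cor}\label{necessary}
If $A$ is removable, it has a null spanning pair of parity $0$. In particular, if $X_\pm$ are spin, a removable circle has $\mu=-1$.
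\end{cor}
\begin{proof}
Perturb the removal to be generic, and transport the zero spanning pair of the empty set backwards in time.
\end{proof}

\subsection{The integer invariants}\label{integer}
A \emph{filling} is a class $B\in H_3(Y,K)$ that maps to $[Z]$ under the boundary maps $H_3(Y,K)\to H_2(K)\to H_1(Z)$. Thus $\partial B=a_++a_-$ for a null spanning pair $a$ of $Z$, and every such pair arises in this way. The set of fillings is unchanged by exchanging $X_+$ and $X_-$.

Choose a tubular neighborhood of $X_-$ that meets $X_+$ in its fibres over $Z$. Let $S$ be its boundary, an $S^2$-bundle over $X_-$ with vertical tangent bundle $\tau$. Let $\hat Y$ and $\hat X$ be the complements of its interior in $Y$ and $X_+$. By excision $H_3(Y,K)=H_3(\hat Y,\hat X\cup S)$, so a filling has a boundary in $H_2(\hat X\cup S)$.

Classes of codimension two are represented by submanifolds with prescribed boundary. So this boundary is represented by a cycle $\Sigma+c$, where $\Sigma\subset\hat X$ is a compact oriented embedded surface bounded by a section $n$ of $S|_Z\to Z$, and $c$ is a chain in $S$. Along $n$, the normal bundle $\nu\Sigma$ of $\Sigma$ in $\hat X$ coincides with $\tau$, including orientation. The two glue to an oriented plane bundle $L$ over $\Sigma\cup S$.

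\begin{dfn}
Set $\lambda_+(B)=e(L)[\Sigma+c]$, and define $\lambda_-(B)$ by exchanging $X_+$ and $X_-$. Put
\[
\Lambda(X_+,X_-)=\{(\lambda_+(B),\lambda_-(B)) : B\text{ a filling}\}.
\]
\end{dfn}

If $Z=\emptyset$, then $B=0$ is a filling and $(0,0)\in\Lambda$.

\begin{prop}\label{invariance}
The integers $\lambda_\pm(B)$ depend only on $B$. Given a generic isotopy and a filling $B_0$ at time $0$, there is a filling $B_1$ at time $1$ with $\lambda_\pm(B_1)=\lambda_\pm(B_0)$ whose spanning pair is the transport of that of $B_0$.
\end{prop}
\begin{proof}
Represent $B_0$ by a chain $b_0$ with $\partial b_0=a_++a_-$. Choose chains $r_\pm$ in $\cX_\pm$ with $\partial r_\pm=a'_\pm-a_\pm\mp W$. Then $b_0+r_++r_-$ has boundary $a'_++a'_-$, so it is homologous in $Y\times I$ to a chain $b_1$ in $Y\times\{1\}$ with that boundary. Put $B_1=[b_1]$. For the stationary isotopy we can take $B_1=B_0$. Both assertions therefore follow if arbitrary choices $\Sigma_i+c_i$ for $B_i$ give the same value of $\lambda_+$. The argument for $\lambda_-$ is symmetric.

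Extend the two tubular neighborhoods to one of $\cX_-$, and define $\cS$ and $\hat\cX$ as before. The homology from $b_0+r_++r_-$ to $b_1$ gives, by excision, $3$-chains $r$ in $\hat\cX$ and $c$ in $\cS$ with
\[
\partial(r+c)=(\Sigma_1+c_1)-(\Sigma_0+c_0).
\]
The chain $w=\Sigma_1-\Sigma_0-\partial r=\partial c-c_1+c_0$ lies in $\hat\cX\cap\cS=\cS|_W$. By the formula for $\partial r_+$, it projects to the fundamental class of $W$.

Extend the sections $n_i$ to a section $n$ of $\cS|_W$. The cycle $w-n(W)$ is homologous to a sum of fibres, and we can absorb these by modifying $n$ on small discs. After changing $r$ and $c$ by a chain in $\cS|_W$, we may thus assume $w=n(W)$.

The closed embedded surface $\Sigma_1-\Sigma_0-n(W)$ in the $4$-manifold $\partial\hat\cX$ bounds in $\hat\cX$, so its self-intersection is zero. Its normal bundle over $n(W)$ is $\tau$. With Euler numbers taken relative to trivializations of $\tau$ along $n_i(Z_i)$, this says
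\[
e(\nu\Sigma_1)-e(\nu\Sigma_0)-e(\tau)[n(W)]=0 .
\]
On the other hand, $\partial c=c_1-c_0+n(W)$ gives
\[
e(\tau)[c_1]-e(\tau)[c_0]+e(\tau)[n(W)]=0 .
\]
The sum of these equations is the required equality.
\end{proof}

\begin{lem}\label{modtwo}
If $B$ has spanning pair $a$, then $\lambda_\pm(B)\equiv p(a)\pmod 2$. For $C\in H_3(Y)$,
\[
\lambda_\pm(B+C)=\lambda_\pm(B)-2\,C\cdot X_\mp .
\]
\end{lem}
\begin{proof}
Let $f$ consist of $n$ and a trivialization of $\tau$ along $n$. Then $w_2(TX_+;u,f)[a_+]\equiv\chi(\Sigma)+e(\nu\Sigma)$, and $\chi(\Sigma)\equiv|Z|$. The pullback of $\nu_-$ to $S$ is $\R\oplus\tau$, so $w_2(\nu_-;f)[a_-]\equiv e(\tau)[c]$. This gives the congruence for $\lambda_+$, and Lemma \ref{sym} gives it for $\lambda_-$. Adding $C$ to $B$ subtracts $C\cdot X_-$ fibres of $S$ from $c$, and $e(\tau)$ is $2$ on a fibre.
\end{proof}

This proves parts (1) and (3) of Theorem \ref{A}, and the necessity in part (2).

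\subsection{The Hopf coassociatives}\label{hopf}
Define $F:\C^2\to\R^3$ by $F_1=|z|^2-|w|^2$ and $F_2+iF_3=izw$. Let $\omega_z,\omega_w$ be the area forms of the two factors. Then
\[
d(F_1\omega_1)=d|z|^2\wedge\omega_w-d|w|^2\wedge\omega_z=-d(F_2\omega_2+F_3\omega_3),
\]
so $\sum F_i\omega_i$ is closed. On $Y=B^4\times\R^3$, with $B^4$ a small open ball about the origin, the form
\[
\varphi=\textstyle\sum_i dy_i\wedge\omega_i-d(y_1-F_1)\wedge dy_2\wedge dy_3
\]
is a closed $G_2$-structure. It vanishes on $X_+=\{y=F\}$ and on every $X_-(\delta)=\{y=(\delta,0,0)\}$. For small $\delta>0$ these meet transversely in the circle $\Gamma=\{w=0,\ |z|^2=\delta\}$.

\begin{prop}\label{hopfeven}
For this pair $\lambda_+=\pm1$, and so $\mu(\Gamma)=+1$.
\end{prop}
\begin{proof}
The unique filling is the ball $\{w=0,\ y_2=y_3=0,\ |z|^2\le y_1\le\delta\}$. The coordinate $w$ trivializes $\nu\Sigma$, and $y_2+iy_3$ trivializes $\tau$ over $c$. Along $\Gamma$ they are related by $y_2+iy_3=izw$, a clutching function of degree $\pm1$. Now apply Lemmas \ref{sym} and \ref{modtwo}.
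\end{proof}

\begin{rem}
As $\delta\to0^+$, the circle shrinks along discs to a single point. It thus satisfies \cite[Definition 2.12]{Ga} although it is even, so \cite[Theorem 1.1(2)]{Ga} fails with that definition. The circle does not disappear: for $\delta<0$ it returns in the plane $z=0$.

The Harvey--Lawson circle in \cite[Proposition 2.11]{Ga} is also a Hopf fibre with the framing pulled back by the Hopf map, so it is even too. The opposite sign recorded there comes from a frame that includes the tangent and radial fields of the circle, and hence does not extend over the disc.
\end{rem}

\subsection{Flexibility of coassociative deformations}\label{flex}
Let $V_\pm\subset\R^7$ be transverse oriented $4$-planes. Let $P=\GL^+(7)/G_2$ be the space of $G_2$-structures on $\R^7$ inducing the standard orientation. Let $P_\pm\subset P$ consist of those for which $V_\pm$ is coassociative with its given orientation, and put $P_0=P_+\cap P_-$.

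\begin{lem}\label{linear}
The universal cover of $P$ is homotopy equivalent to $S^7$. The preimages in it of $P_+$, $P_-$ and $P_0$ are homotopy equivalent to $S^3$.
\end{lem}
\begin{proof}
The first claim is $\mathrm{Spin}(7)/G_2=S^7$. The stabilizer $H\simeq\SO(4)\times\SO(3)$ of $V_-$ in $\GL^+(7)$ acts transitively on $P_-$ with isotropy $\SO(4)$. So $P_-\simeq\SO(3)$ by rotation of the normal space, and $\pi_1P_-\to\pi_1P$ is an isomorphism. The same holds for $P_+$. It remains to show that $P_0\subset P_-$ is a homotopy equivalence.

Let $T$ be the space of oriented $4$-planes transverse to $V_-$. It fibres over the unit sphere of $V_-$ by taking the oriented line of intersection. Fix $\varphi\in P_-$ and a unit vector $u\in V_-$, and write $\R^7=\R u\oplus\C^3$ with $V_-=\R u\oplus\R^3$. The fibre over $u$ consists of the planes $\R u\oplus\{My+iy:y\in\R^3\}$, with $M$ a real matrix.

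Such a plane is coassociative exactly when $M$ is symmetric and $\operatorname{Im}\det(M+i)=0$, that is, $(\operatorname{tr}M)^2-|M|^2=2$. This hyperboloid has two contractible sheets. The element of $G_2$ equal to $-1$ on $V_-$ and $+1$ on $V_-^\perp$ exchanges them, reversing $u$ and fixing $y$. So exactly one sheet has the prescribed orientation.

Thus the coassociative planes in $T$ form a homotopy equivalent subspace. Letting $\varphi$ vary, the inclusion
\[
\{(\varphi,V): V\text{ is coassociative for }\varphi\}\subset P_-\times T
\]
is a homotopy equivalence. It is an $H$-equivariant map of bundles over the homogeneous space $T\simeq S^3$, and on fibres it is $P_0\subset P_-$.
\end{proof}

We use the following local model in $\C^3\oplus\R$, with coordinates $(z,w_+,w_-,x)$:
\begin{equation}\label{model}
X_-=\{w_+=0,\ x=0\},\qquad X_+=\{w_-=0,\ x=h(z)\}.
\end{equation}

\begin{prop}\label{formal}
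Every generic isotopy is a coassociative deformation, for a path $\varphi_t$ that is closed near the critical points of $t|_W$. If $X_\pm$ are compact, we can take $\varphi_t=\varphi$ outside a compact set.
\end{prop}
\begin{proof}
Near a critical point, choose $t$-dependent coordinates in which $X_-(t)$ is as in \eqref{model} and $X_+(t)$ is a graph $w_-=U_t(z,w_+)$, $x=G_t(z,w_+)$, tangent at the critical point to $\{w_-=0,\,x=0\}$. Subtracting $U_t$ from $w_-$ and $G_t(z,w_+)-G_t(z,0)$ from $x$ gives \eqref{model}, with $h=h_t$ and $dh=0$ at the critical point. Let $\omega_z,\omega_\pm$ be the area forms of $z,w_\pm$, and put
\[
\varphi_t=dx\wedge(\omega_z+\omega_-)+d(x-h_t)\wedge\omega_++\operatorname{Re}(dz\wedge dw_+\wedge dw_-).
\]
This form is closed, vanishes on $X_\pm(t)$, and is a $G_2$-structure near the critical point. Conjugating $w_\pm$ reverses the induced orientations of $Y$ and $X_\pm$, while conjugating $z$ reverses all three. So we can match the given orientations.

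The spin structure induced by $\varphi$ gives a double cover of the bundle of $G_2$-structures over $Y\times I$, to which $\varphi$ lifts. We have a section of this cover near $t=0$ and near the critical points. We extend it in three steps, using Lemma \ref{linear}.

First extend over $W$ with values over $P_0$. This is possible because $W$ is a surface and $S^3$ is simply-connected. Next extend over $\cX_\pm$ with values over $P_\pm$. Since $\cX_\pm$ retracts to $X_\pm(0)$, the obstructions lie in
\[
H^{k+1}(\cX_\pm,X_\pm(0)\cup W;\pi_kS^3)\cong H^k(W,Z_0;\pi_kS^3)=0 .
\]
Finally extend over $Y\times I$, where the obstructions lie in $H^k(\cK,K_0;\pi_kS^7)=0$. If $\cK$ is compact, the same groups govern an extension with compact support. The section can be chosen smooth because the traces are transverse.
\end{proof}

For the rest of this section $X_\pm$ are compact, and $\alpha_t$ denotes either $\varphi_t$ or $*\varphi_t$. Given the orientation, $\alpha_t$ determines $\varphi_t$. The symbol $d$ always means the exterior derivative on $Y$.

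\begin{lem}\label{closeup}
The path in Proposition \ref{formal} can be modified, keeping $X_\pm(t)$ coassociative, so that $\alpha_t$ is closed near $K_t$. If $\alpha_0$ is closed, we can leave the path unchanged near $t=0$ and make $\alpha_t-\alpha_0$ exact near $K_t$.
\end{lem}
\begin{proof}
Let $H_\pm$ be the radial homotopy operator of a tubular neighborhood of $X_\pm(t)$. The form $\alpha_t-H_\pm d\alpha_t$ is closed, and it equals $\alpha_t$ at points of $X_\pm(t)$. Every modification below is trivial near $t=0$ if $\alpha_0$ is closed.

\emph{Step 1.} We find a closed form $\alpha'_t$ near $W$, equal to $\alpha_t$ on $W$, for which both $X_\pm(t)$ are coassociative. In degree $3$, choose the tubular neighborhoods of $X_-(t)$ so that $X_+(t)$ is a union of fibres, except near the critical points, where $d\varphi_t=0$. Then $H_-d\varphi_t$ pulls back to zero on $X_+(t)$, and $\alpha'_t=\varphi_t-H_-d\varphi_t$ works.

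In degree $4$, start with $\psi=\alpha_t-H_-d\alpha_t$. Let $D(\psi)$ be the restriction to $V=TX_+(t)$ of the $3$-form determined by $\psi$. It vanishes on $W$. Using a partition of unity, write $D(\psi)=\sum x_k\delta_k$, where $x_k$ vanishes on $\cX_-$ and $dx_k\ne0$ on the support of $\delta_k$.

If $y$ vanishes on $\cX_+$ and $\theta$ is a $2$-form, then $d(x_ky\,dx_k\wedge\theta)$ vanishes at points of $\cX_-$ and equals $x_k\,dy\wedge dx_k\wedge\theta$ at points of $\cX_+$. So exact forms that vanish along $\cX_-$ realize any change $E=\sum x_kE_k$ along $\cX_+$ with $E_k\in dx_k\wedge V^\circ\wedge\Lambda^2$. Here $V^\circ$ is the annihilator of $V$.

We claim that on $W$ the derivative of $D$ maps $\xi\wedge V^\circ\wedge\Lambda^2$ onto $\Lambda^3V^*$ for every covector $\xi\neq0$. Use $\varphi_{\rm std}$ with $V=\C^2$. The formula $\dot\varphi=*(\frac34\pi_1+\pi_7-\pi_{27})\dot\psi$ \cite[Proposition 10.3.5]{J} sends $\eta\wedge dy_1\wedge dy_2\wedge dy_3$ to $\pm\frac12*_V\eta$ for $\eta\in V^*$. This proves the claim if $\xi|_V=0$. Otherwise it gives $*_V(\xi|_V)$. For $n\perp V$, the endomorphism $\xi\otimes n$ gives $\dot\psi=\xi\wedge\iota_n\psi$ and $\dot\varphi=\xi\wedge\iota_n\varphi$, and these supply the complementary space $\xi|_V\wedge\Lambda^+V^*$.

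Write $D(\psi+E)=D(\psi)+L(E)E$, where $L(E)$ is the averaged derivative. Let $R_k(E)$ be a right inverse of $L(E)$ with values in $dx_k\wedge V^\circ\wedge\Lambda^2$. The $x_k$ are small near $W$, so the implicit function theorem solves $E=-\sum x_kR_k(E)\delta_k$ there. Then $D(\psi+E)=0$, which gives $\alpha'_t$.

\emph{Step 2.} Interpolate between the $3$-forms $\varphi'_t$ and $\varphi_t$ in a thin neighborhood of $W$. Both vanish on $X_\pm(t)$, so coassociativity is preserved, and now $\alpha_t$ is closed near $W$. In degree $4$, also rescale $\alpha_t$ by a positive function, equal to $1$ very near $W$, so that each $\int_{X_\pm(t)}\alpha_t$ is constant.

\emph{Step 3.} Subtract $\chi_\pm H_\pm d\alpha_t$, where $\chi_\pm$ is a cutoff with thin support that equals $1$ near $\cX_\pm$. These terms are small and vanish near $W$, so they vanish at all points of $\cK$. The result is closed near $K_t$. If $\alpha_0$ is closed, then $\alpha_t-\alpha_0$ is exact on each $X_\pm(t)$. It is exact near $K_t$ by Mayer--Vietoris, since $Z_t$ has dimension at most one.
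\end{proof}

We need the following form of Gromov's $h$-principles. Call a form \emph{positive} if it is $\varphi$ or $*\varphi$ for some $G_2$-structure.

\begin{thm}[Gromov \cite{Gr}]\label{gromov}
Let $\sigma$ be a closed $k$-form on $Y$, with $k=3$ or $4$, and let $C\subset Y$ be a compact subpolyhedron. If $k=3$, assume that no component of $Y\setminus C$ has compact closure. Let $\alpha_s$ be positive $k$-forms, parametrized by a point or an interval. Suppose that $\alpha_s-\sigma$ is exact near $C$, and exact on $Y$ for $s$ near the ends of the interval. Then $\alpha_s$ is homotopic through positive forms, relative to neighborhoods of $C$ and of the ends, to a family with $\alpha_s-\sigma$ exact on $Y$.
\end{thm}

For $k=3$ this is the relative $h$-principle on open manifolds \cite[\S\S4.7, 7.2, 10.2]{EM}. For $k=4$ it is convex integration for open ample relations \cite[Theorem 18.4.1]{EM}; compare \cite{CN,May}. To check ampleness, write a positive $4$-form as $\frac12\omega^2+\xi\wedge\rho$ with $\rho=\operatorname{Re}\Omega$. The component of $\rho$ among the admissible $3$-forms on $\ker\xi$ is an open cone. It contains $-\rho$, by rotating the phase of $\Omega$, so its convex hull is everything.

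\begin{proof}[Proof of Theorem \ref{C}]
The first statement is Proposition \ref{formal}. For the others, take $\alpha_t$ from Lemma \ref{closeup}. Since $K_t$ has codimension three, its complement is connected.

Let $t_0$ be a critical value of $t|_W$, or $t_0=1$. By Theorem \ref{gromov}, $\alpha_{t_0}$ is homotopic relative to a neighborhood of $K_{t_0}$ to a closed positive form $\tilde\alpha$ in the class $[\alpha_0]$. For $t$ close to $t_0$ we have $\alpha_t-\alpha_{t_0}=d\beta_t$ near $K_{t_0}$, with $\beta_t$ small. For a fixed cutoff $\chi$, the form $\tilde\alpha+d(\chi\beta_t)$ is closed and positive, and is homotopic to $\alpha_t$ relative to a neighborhood of $K_t$. We may therefore assume that $\alpha_t$ is closed on $Y$ and lies in $[\alpha_0]$ for $t$ near these finitely many times.

On each remaining interval the pair is transverse, so an ambient isotopy makes $K_t$ constant. The one-parameter case of Theorem \ref{gromov} finishes the proof.
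\end{proof}

\subsection{Criterion for separability}\label{remove}
In this section $Y$ is simply-connected. By Theorem \ref{C} it suffices to construct smooth isotopies. In the model \eqref{model}, the intersection is the curve $h=0$ in the $z$-plane. A compactly supported change of $h$, cut off in $w_+$, gives an isotopy of $X_+$ that creates no other intersections. It is supported arbitrarily near the region swept out by the graph of $h$.

\begin{lem}\label{saddle}
Let $a$ be a spanning pair for $A\neq\emptyset$. There is an isotopy, fixed near $Z\setminus A$, that turns $A$ into a single circle and transports $a$ to a pair of embedded discs whose interiors miss the intersection.
\end{lem}
\begin{proof}
Represent $\pm a_\pm$ by embedded oriented surfaces $\Sigma_\pm$ with boundary $A$ and interiors disjoint from $Z$. By adding tubes, make them connected and of equal genus. They are then diffeomorphic relative to $A$, and corresponding systems of arcs cut them into discs. It suffices to realize the cut along one pair of corresponding arcs $\gamma_\pm$.

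Choose nowhere-zero sections $n_\pm$ of $\nu_\pm|_{\gamma_\pm}$ that point into $\gamma_\mp$ at the endpoints. They define a collar of the loop $\gamma_+\cup\gamma_-$. By simple connectivity and general position, it extends to an embedded disc $\Delta$ with interior disjoint from $K$.

Over $\partial\Delta$, the normal bundle of $\Delta$ splits as $\ell\oplus L_+\oplus L_-$. Here $\ell$ is the normal line of $\gamma_\pm$ in $\Sigma_\pm$. The bundle $L_\pm$ is the normal bundle of $\Sigma_\pm$ in $X_\pm$ over $\gamma_\pm$, and is $n_\mp^\perp\subset\nu_\mp$ over $\gamma_\mp$. All three are orientable, hence trivial. Since $\pi_1\SO(2)\to\pi_1\SO(5)$ is onto, we can choose trivializations whose sum extends over $\Delta$.

This framing identifies a neighborhood of $\Delta$ with \eqref{model} for $h=1-(\operatorname{Re}z)^2$. The surfaces $\Sigma_\pm$ lie over $\{h\ge0\}$ in $w_\pm=0$, and the arcs lie over $[-1,1]$. Lower $h$ until it is slightly negative on a thin neighborhood of $[-1,1]$. This cuts both surfaces along the arcs. The change takes place in a ball in each of $X_\pm$, so the cut surfaces represent the transport of $a$.
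\end{proof}

\begin{prop}\label{whitney}
Let $\Gamma$ be a component of $Z$, bounding embedded discs $D_\pm\subset X_\pm$ with interiors disjoint from $Z$. Suppose that $a=(D_+,-D_-)$ is null, and that either
\begin{enumerate}
\item[(i)] $\Gamma=Z$ and $a$ is the spanning pair of a filling $B$ with $\lambda_\pm(B)=0$, or
\item[(ii)] $\Gamma\ne Z$ and $p(a)=0$.
\end{enumerate}
Then $\Gamma$ is locally removable.
\end{prop}
\begin{proof}
Choose nowhere-zero sections $n_\pm$ of $\nu_\pm|_{D_\pm}$ that point into $D_\mp$ along $\Gamma$. They define a collar $Q$ of $D_+\cup D_-$, with a corner along $\Gamma$, whose other boundary is a sphere $\sigma\subset Y\setminus K$. Define a plane bundle $L_\pm$ on $D_+\cup D_-$ as the normal bundle of $D_\pm$ in $X_\pm$ over $D_\pm$, and as $n_\mp^\perp\subset\nu_\mp$ over $D_\mp$. The normal bundle of $Q$ is $L_+\oplus L_-$.

Let $b$ be a chain with $\partial b=D_+-D_-$, representing $B$ in case (i). Then $b-Q$ defines a class in
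\[
H_3(Y,Y\setminus K)\cong H^4_c(K)\cong\Z^2,
\]
a group generated by normal discs to $X_+$ and $X_-$. Modifying $n_\pm$ on a small disc by a map of degree $d$ changes the corresponding coordinate by $d$, up to sign. So we can make this class vanish. Then $\sigma$ is null-homologous in $Y\setminus K$. In case (i), $B$ is now represented by $Q$ plus a chain in $Y\setminus K$, and so $e(L_\pm)=\lambda_\pm(B)=0$.

In case (ii), the computation in Lemma \ref{modtwo} shows that $e(L_\pm)$ are even. Let $m\subset X_+$ be a small sphere linking another component of $Z$, and tube $D_+$ into $m$. Extend $n_+$ over the tube and over the normal $3$-ball bounded by $m$. This changes neither $e(L_+)$ nor $e(L_-)$, but it changes $[\sigma]$ by a meridian of $X_-$. A modification of $n_-$ of degree $\pm1$ restores $[\sigma]=0$ and changes $e(L_+)$ by $\pm2$. Both signs occur, according to the orientation of $m$. Repeating this, and doing the same with $X_\pm$ exchanged, we reach $e(L_\pm)=0$.

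The complement $Y\setminus K$ is simply-connected, so $\sigma$ is null-homotopic in it by the Hurewicz theorem. By general position, $Q$ extends to an embedded $3$-ball with interior disjoint from $K$. Trivializations of $L_\pm$ frame its normal bundle on the boundary, and the framing extends because $\pi_2\SO(4)=0$. As in the Whitney trick \cite[\S6]{Mi}, a neighborhood of the ball is then identified with \eqref{model} for $h=1-|z|^2$. Lower $h$ through radially decreasing functions with a nondegenerate maximum until it is slightly negative on the unit disc. The circle shrinks along $D_\pm$ and disappears.
\end{proof}

\begin{thm}\label{general}
Let $Y$ be simply-connected, and let $A\neq\emptyset$ be a union of components of $Z$.
\begin{enumerate}
\item If $A\ne Z$, then $A$ is removable if and only if it has a null spanning pair of parity $0$.
\item $Z$ is removable if and only if $(0,0)\in\Lambda$.
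\item If $X_\pm$ are simply-connected, every removable circle is locally removable.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity in (1) and (2) follows from Corollary \ref{necessary} and Proposition \ref{invariance}. For sufficiency, apply Lemma \ref{saddle} to the given spanning pair, or to that of a filling with $\lambda_\pm=0$. The new pair is coassociative by Theorem \ref{C}. By Lemma \ref{transport} and Proposition \ref{invariance}, it satisfies the hypotheses of Proposition \ref{whitney}.

For (3), the Hurewicz theorem represents each class of a spanning pair by an immersed disc with interior disjoint from $Z$. Finger moves push its double points off the boundary without changing the class. So Proposition \ref{whitney} applies directly.
\end{proof}

This completes the proof of Theorem \ref{A}. With Lemma \ref{sym}, it also proves Theorem \ref{B}, apart from the examples, which we give in Section \ref{last}.

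\subsection{Relation to near-symplectic geometry}\label{gompf}
The next result is the analogue of Gompf's formula \cite[Theorem 1.8]{P}. It does not require one coassociative to be a graph over the other.

\begin{thm}
Let $X$ and $X'$ be transverse, compact, connected spin coassociatives that are smoothly isotopic in a $G_2$-manifold. The number of even circles in $X\cap X'$ is congruent to $1-b_1(X)+b_2^+(X)$ modulo $2$. If this number is odd, $X$ meets every one of its coassociative deformations.
\end{thm}
\begin{proof}
Let $s$ be a transverse section of the positive spinor bundle $\mathbb S^+$ of $X$. Its number of zeros is congruent to $c_2(\mathbb S^+)=-(2\chi+3\sigma)/4$, where $\chi$ and $\sigma$ are the Euler characteristic and signature. Since $8$ divides $\sigma$, this is congruent to $(\chi+\sigma)/2=1-b_1+b_2^+$.

The quadratic map $\mathbb S^+\to\Lambda^+$ is the Hopf map on each fibre. It turns $s$ into a normal field with the same zeros, equal near each of them to the map $F$ of Section \ref{hopf} in suitable coordinates. Subtract a small bump function from $F_1$ near each zero. The graph then meets $X$ transversely in one circle for each zero, and the computation in Proposition \ref{hopfeven} shows that each circle has parity $1$. This graph is isotopic to $X'$, so Theorems \ref{C} and \ref{A}(3) give the result.
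\end{proof}

\section{Implications}

\subsection{The last circle}\label{last}
Sometimes the ambient topology absorbs the integer invariants, and only Galt's signs remain.

\begin{cor}
Suppose that $Y$ is simply-connected, that $X_\pm$ are spin, and that the map $H_3(Y)\to\Z^2$, $C\mapsto(C\cdot X_+,C\cdot X_-)$, is onto. Then $X_\pm$ can be separated if and only if $Z$ has a null spanning pair and an even number of even circles.
\end{cor}
\begin{proof}
Combine Theorem \ref{A} with Lemma \ref{modtwo}.
\end{proof}

In general they do not disappear, as the examples in Theorem \ref{B}(2) show. To construct these, take two copies of the disc bundle of $\Lambda^+S^4$, with a $G_2$-structure making the zero sections coassociative \cite{BS}. Join them by a $1$-handle and extend the structure. A finger move, the reverse of the move in Proposition \ref{whitney}, makes the spheres meet in one circle $\Gamma$. By Theorem \ref{C} they are still coassociative for some $G_2$-structure.

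The circle comes with discs $D_\pm$ and fields $n_\pm$ for which $e(L_\pm)=0$. Modify $n_\pm$ so that $e(L_+)=2k$ and $e(L_-)=2l$. The resulting sphere $\sigma$ is embedded in the boundary of a regular neighborhood of $K$. Its normal bundle there is trivial, because that boundary is spin. Attach a $3$-handle to the neighborhood along $\sigma$, and let $Y$ be the interior of the result.

The $G_2$-structure extends over the handle since $\pi_2P=0$. Lemma \ref{closeup} and Theorem \ref{gromov}, applied to this single structure and the zero cohomology class, make it closed with $X_\pm$ still coassociative. We have $Y\simeq S^4\vee S^4$, and the collar together with the core of the handle is the only filling. Hence $\Lambda=\{(2k,2l)\}$. The circle is null, and $\mu(\Gamma)=-1$ by Theorem \ref{A}(3). It is removable only when $k=l=0$.

\subsection{Remaining questions}
Varying $\varphi$ is essential for sufficiency. The spheres just constructed are rigid for a fixed closed structure, by McLean's theorem \cite{M}, even when $k=l=0$. Theorem \ref{C} also shows that local removability in the sense used here, which is the hypothesis of Galt's blow-down conjecture \cite[Conjecture 3.4]{Ga} up to the behavior at the final point, is a purely differential-topological condition.

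Two cases are left open. When $\pi_1Y\ne1$, our necessary conditions still hold and Theorem \ref{C} reduces separability to smooth isotopy, but we have no algebraic criterion. When $Y$ is compact and $\varphi$ is closed, Theorem \ref{C} gives closed structures only on the complement of a point. We do not know whether there are further obstructions in that case, or among torsion-free structures. This is the coassociative form of the question, raised in \cite{P}, of when the last zero circle of a near-symplectic form can be removed.

\end{document}
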